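\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ep}{\varepsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}
\title{\Large\sc A Lattice $N=2$ Super $W_n$ Algebra\\
and Its Three Integrable Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq2$ we construct a local lattice Poisson algebra whose
continuum limit is the $N=2$ super $W_n$ algebra. All three known
families of $N=2$ KdV hierarchies have local lattice versions which are
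Hamiltonian for this one algebra, and each version has an exact $N=2$
supersymmetry. The version of Liu's hierarchy, with Lax operator
$D^{-1}L$, is bi-Hamiltonian with two local brackets. The continuous
theory, including Liu's conjecture, is recovered at zero lattice
spacing. The KdV and Boussinesq cases are written out.
\end{abstract}

\section{Introduction}
The $N=2$ super $W_n$ algebra is the Gel'fand-Dickey algebra of an odd
operator $L$ of order $2n-1$ \cite{fr,ik,cs}. Calculations for small $n$
suggested that it carries three integrable hierarchies \cite{yw,bks}.
The first is that of Inami and Kanno \cite{ik}, with Lax operator $LD$.
Liu \cite{liu} proposed the operator $D^{-1}L$, conjectured that its
hierarchy also belongs to this algebra, and verified this for $n=2,3$.
In the continuum the existence question is settled. Delduc and Gallot
\cite{dg1} obtained both hierarchies for all $n$ in $N=2$ superspace.
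Krivonos and Sorin \cite{ks} found a Lax operator for the third, and its
Hamiltonian form is given in \cite{dg2}.

The bosonic $W_n$ algebras and their hierarchies are limits of lattice
and $q$-difference systems \cite{bc,f,mbw,imb}. We know of no such result
for the $N=2$ super $W_n$ algebras. The obstacle is that a difference
operator is not a derivation, so it cannot be the square of a
supersymmetry. The closest work is of three kinds. The fermionic Toda
lattices \cite{bs,gks} are supersymmetric and bi-Hamiltonian, but they
are not obtained as discretizations of these algebras. One $N=2$ KdV
equation has been discretized through its B\"acklund transformation
\cite{ml}. For $n=2$ the algebra has a quantum $q$-deformation
\cite{ahks}.

We show that the algebra, the three hierarchies, the bi-Hamiltonian
structure of Liu's hierarchy and the supersymmetry all exist at nonzero
lattice spacing, for every $n$ and with no additional fields. The two
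supercharges close on a flow of the lattice hierarchy, which becomes the
translation in the limit. The brackets, an infinite sequence of
Hamiltonians in each family, and one supercharge are local. The second
supercharge is local for the third family and for Liu's family with
$n=2$. In the other cases it involves the inverse of a finite sum of
shifts, as the $q$-KdV flows of \cite{f} do. We obtain the bracket by
fixing an extreme coefficient of a difference operator in a Sklyanin
bracket, an idea taken from the bosonic theory \cite{f,imb}.

Section two constructs the algebra and the hierarchies. Section three
treats the supersymmetry and the continuum limit. Section four contains
the cases $n=2$ and $n=3$.

\section{Lattice $N=2$ Super $W_n$ Algebra and Lax Operators}

\subsection{Component Form of the Continuous Theory}
Put $m=n-1\geq1$, $D=\partial_\vartheta+\vartheta\partial$ and
\[
L=D^{2m+1}+F_{2m-1}D^{2m-1}+\dots+F_0 .
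\]
The Poisson tensor of the $N=2$ super $W_n$ algebra sends a gradient $Y$
to
\begin{equation}\label{gd}
\hat P(Y)=(LY)_{\geq0}L-L(YL)_{\geq0}+h_LL-Lh_R .
\end{equation}
Here $h_L,h_R$ are even superfields chosen so that the result contains
neither $D^{2m+1}$ nor $D^{2m}$. These conditions determine them up to a
common constant, which drops out.

Represent an even superfield $f_0+\vartheta f_1$ by the column
$(f_0,f_1)^t$, and an odd superfield $g=g_0+\vartheta g_1$ by
$(g_1,g_0)^t$. On even and on odd superfields respectively,
\[
\begin{array}{rcll}
D&\text{acts as}&\diag(\partial,1),&\diag(1,\partial),\\[1mm]
f_0+\vartheta f_1&\text{acts as}&\smat{f_0}{0}{f_1}{f_0},&\smat{f_0}{f_1}{0}{f_0},\\[2mm]
gD^{-1}&\text{acts as}&\smat{0}{g_0\partial^{-1}}{-g_0}{g_1\partial^{-1}},&
\smat{g_1\partial^{-1}}{-g_0}{g_0\partial^{-1}}{0}.
\end{array}
\]
By the last line, the differential parts of an even operator in the super
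and in the matrix sense differ by an even superfield. So (\ref{gd}) may
be read as a matrix formula. The same line shows that the Berezin
integral of the super residue is $\str\res$ up to a sign. We define
gradients by $\str\res$, which affects only the overall sign of the
bracket.

Set $F_{2j+1}=u_j+\vartheta(\beta_j+\gamma_j)$ and
$F_{2j}=\beta_j+\vartheta(w_j+u_{j,x})$. Acting on even superfields,
\begin{equation}\label{cont}
L=\mat{d}{\psi}{\phi}{a}
=\mat{\partial^{m+1}}{0}{0}{\partial^m}+\mat{\partial u+w}{\gamma}{\beta}{u},
\end{equation}
where $u=\sum_{j=0}^{m-1}u_j\partial^j$, and similarly for
$w,\beta,\gamma$. With $A=d-\psi a^{-1}\phi$, the three families have the
Hamiltonians
\begin{gather*}
\mathcal H^{(1)}_k=\int\str\res(DL)^{k/n}dx,\qquad
\mathcal H^{(2)}_k=\int\str\res(D^{-1}L)^{k/m}dx,\\
\mathcal H^{(3)}_k=\int\res(a^{-1}A)^kdx .
\end{gather*}
The operator $DL$ is conjugate to $LD$. In the $N=2$ notation of
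\cite{dg1,dg2}, the operators $a,\phi,\psi,d-a\partial$ are the four
components of a superfield operator $\mathcal L$. Then $a^{-1}A$ is the
lowest component of the Krivonos-Sorin operator
$\partial+[\bar D\mathcal L^{-1}[D\mathcal L]]$.

\subsection{The Lattice Algebra}
Take a lattice of spacing $\ep>0$ and period $\ell$, with fields valued in
a real Grassmann algebra. Write $f^\pm(x)=f(x\pm\ep)$, let $S$ be the
shift, $Sf=f^+S$, and put $\Delta=(S-1)/\ep$. Our operators are
$X=\sum_j[X]_jS^j$, where the $[X]_j$ are $2\times2$ matrices with even
diagonal and odd off-diagonal entries. They may be finite, series at
$S=\infty$, or series at $S=0$. The trace
\[
\Tr X=\sum_x\str[X]_0
\]
is cyclic. We write $\Tr_\infty$ or $\Tr_0$ when the expansion matters,
and $\tr$ for scalar operators. Odd functionals are multiplied by odd
constants before brackets are taken. The matrix units are $E_{ij}$.

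Let
\[
K=\diag(\Delta,1),\quad \tilde K=\diag(1,\Delta),\quad
T=\diag(S/\ep,1),\quad K_0=[K]_0 .
\]
The role of the superfields $h_R,h_L$ is taken by two spaces of matrix
functions,
\[
\fb_R=\left\{\mat{y}{0}{\sigma}{y}\right\},\qquad
\fb_L=\left\{\mat{y^+}{\sigma}{0}{y}\right\}.
\]
Let $\fn_R$ and $\fn_L$ be obtained from them by adding all operators
with negative powers of $S$ only. We use the following facts, which are
immediate.
\begin{itemize}
\item $\fn_R$ and $\fn_L$ are associative algebras, stable under
conjugation by $S$, and $\Tr XX'=0$ for $X,X'\in\fn_R$.
\item $\fb_R$ is commutative, and $[X,b]\in\fb_R$ for every matrix
function $X$ and every $b\in\fb_R$.
\item $\fn_L=T\fn_RT^{-1}$. Since $K=T\diag(1-S^{-1},1)$ and
$K\tilde K=\Delta$, for series at $S=\infty$ we also have
\begin{equation}\label{conj}
\fn_L=K\fn_RK^{-1}=\tilde K^{-1}\fn_R\tilde K .
\end{equation}
\end{itemize}

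The lattice counterpart of (\ref{cont}) is
\begin{equation}\label{lat}
L=\mat{d}{\psi}{\phi}{a}=\Delta^mK+S\mat{\Delta u+w}{\gamma}{\beta}{u},
\end{equation}
where now $u=\sum_{j=0}^{m-1}u_j\Delta^j$, and so on. It has $2m$ even and
$2m$ odd fields. Let $\mathcal V$ be the linear space of polynomials in
$S$ which lie in $T\fn_RS^m$. Thus $a,\phi,\psi$ and $d-\Delta a$ have
order at most $m$. The operators (\ref{lat}) form the affine subspace
\[
\mathcal W_c=\{L\in\mathcal V:\ [L]_0=cK_0\},\qquad c=(-\ep)^{-m}.
\]
We shall also use $\mathcal W_c$ for other $c\neq0$.

For $h_L\in\fb_L$ and $h_R\in\fb_R$ consider
\begin{align}
P(Y)&=\big((LY)_{\geq0}+h_L\big)L-L\big((YL)_{\geq0}+h_R\big)\label{P1}\\
&=\big(h_L-(LY)_{<0}\big)L-L\big(h_R-(YL)_{<0}\big),\label{P2}
\end{align}
where the projections refer to powers of $S$. The first line is a
polynomial and the second lies in $T\fn_RS^m$. So $P(Y)\in\mathcal V$ for
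any $h_L,h_R$. We fix them by requiring $[P(Y)]_0=0$, that is,
\[
(p+h_L)K_0=K_0(q+h_R),\qquad p=[LY]_0,\quad q=[YL]_0 .
\]
If $h_L$ has the entries $y,\sigma$ and $h_R$ the entries $y',\sigma'$,
this means
\begin{equation}\label{h}
\begin{aligned}
y^+-y&=\str(q-p),& y'&=y+p_{22}-q_{22},\\
\sigma&=-p_{12}-q_{12}/\ep,& \sigma'&=-q_{21}-p_{21}/\ep .
\end{aligned}
\end{equation}
Put $s_j(x)=\str\big([L]_j(x)[Y]_{-j}(x+j\ep)\big)$. The first equation has
the local solution
\[
y(x)=-\sum_{j\geq1}\big(s_j(x-\ep)+\dots+s_j(x-j\ep)\big).
\]
A constant added to $y$ does not change $P(Y)$, so $P(Y)$ is unique. It
depends on finitely many coefficients of $Y$. We may therefore use
(\ref{P1}) for series at $S=\infty$ and (\ref{P2}) for series at $S=0$.

A gradient of $f$ is any $Y_f$ with $\delta f=\Tr(Y_f\delta L)$ on
$\mathcal W_c$. The Hamiltonian flow of $f$ is $L_t=P(Y_f)$.

\begin{theorem}\label{t1}
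The formula $\{f,g\}=\Tr\big(Y_fP(Y_g)\big)$ defines a local polynomial
Poisson bracket on $\mathcal W_c$. The substitution $L\to L+\lambda K$
turns $P$ into $P+\lambda Q$, and $Q$ is a local Poisson tensor
compatible with $P$.
\end{theorem}

\begin{proof}
We use a theorem of Semenov-Tian-Shansky \cite{sts}. Suppose that an
associative algebra with a nondegenerate trace form is the direct sum of
two isotropic Lie subalgebras, and let $Z\mapsto Z_+$ be the projection
on one of them. Then $Z\mapsto(MZ)_+M-M(ZM)_+$, where $M$ is the point of
the algebra, is a Poisson tensor.

Apply this to the finite operators, written as $\mathfrak p\oplus\fn_R$.
Here $\mathfrak p$ is spanned by the operators with positive powers only
and the matrices $\smat{y}{\sigma}{0}{-y}$. In the variable $L=TM$ the
tensor is
\[
\pi(Y)=(LY)^L_+L-L(YL)^R_+ ,
\]
where $X^R_+$ is the projection on $\mathfrak p$ along $\fn_R$, and
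$X^L_+$ the projection on $T\mathfrak pT^{-1}$ along $\fn_L$. Both
$\mathfrak p$ and $T\mathfrak pT^{-1}$ consist of polynomials. Hence
$X^R_+-X_{\geq0}\in\fb_R$ and $X^L_+-X_{\geq0}\in\fb_L$. So $\pi(Y)$ has
the form (\ref{P1}) for some $h_L,h_R$, and $\pi$ restricts to
$\mathcal V$.

On $\mathcal W_c$ its constant term is given by
\begin{equation}\label{pi0}
(cK_0)^{-1}[\pi(Y)]_0=\mat{s^+-t}{-q_{12}}{-p_{21}/\ep}{t-s},
\end{equation}
where $s=\frac12(p_{11}^--p_{22})$ and $t=\frac12\str q$. Since
$\Tr LY=\Tr YL$, both diagonal entries have zero sum over the lattice.
Now take for $Y$ a matrix function $Z$, and put $z=cZK_0$. Then
(\ref{pi0}) becomes
\[
\mat{\frac12(z_{22}-z_{22}^+)}{-z_{12}}{z_{21}}{\frac12(z_{11}-z_{11}^-)},
\]
which is an arbitrary matrix whose diagonal entries have zero sum. So
for every $Y$ there is a $Z$, polynomial in $L$ and linear in $Y$, with
$[\pi(Y+Z)]_0=0$. As $LZ$ and $ZL$ have no negative powers, (\ref{P2}) and
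uniqueness give $\pi(Y+Z)=P(Y)$ and $P(Z)=0$. Also $\pi(Y)=0$ when $Y$
annihilates $\mathcal V$, by skew-symmetry. Thus $P(Y_f)$ does not depend
on the choice of gradient.

The rest is Dirac's argument. Extend $f$ to $\mathcal V$ and add
$\Tr Z([L]_0-cK_0)$, with $Z$ as above. This gives an extension
$\tilde f$ whose $\pi$-Hamiltonian field is tangent to $\mathcal W_c$ and
equals $P(Y_f)$ there. So $\{f,g\}$ is the restriction of
$\{\tilde f,\tilde g\}_\pi$. The field of $\{\tilde f,\tilde g\}_\pi$ is a
commutator of two tangent fields, so it is again tangent. Skew-symmetry
and the Jacobi identity therefore pass from $\pi$ to $P$.

Finally, $L\mapsto L+\lambda K$ maps $\mathcal W_c$ to
$\mathcal W_{c+\lambda}$. By (\ref{h}), $P$ is quadratic in $L$, so the
coefficient of $\lambda^2$ is $P(Y)$ evaluated at $L=K$. This is a tangent
vector to $\mathcal W_1$ for $m=0$, and that space is a point. Hence the
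substitution gives $P+\lambda Q$. It is Poisson for $\lambda\neq-c$, and
so for all $\lambda$.
\end{proof}

\subsection{The Three Lax Operators}
With $A=d-\psi a^{-1}\phi$ as before, define
\begin{equation}\label{lax}
L_1=\tilde KL,\qquad L_2=K^{-1}L,\qquad L_3=a^{-1}S^{-1}A .
\end{equation}
Put $p_1=n$ and $p_2=m$. For $i=1,2$ we have $L_i\in\fn_RS^{p_i}$ at
$S=\infty$. At $S=0$ we have $L_i=c_i+O(S)$, with the scalar constant
$c_i=(-\ep)^{-p_i}$. The Hamiltonians are
\begin{equation}\label{I}
I^{(i)}_k=\Tr_0(L_i-c_i)^{-k}\quad(i=1,2),\qquad
I^{(3)}_k=\tr_0L_3^k,\qquad k\geq1 .
\end{equation}
All are local. The third sequence is polynomial. The first two are
rational, and are defined where $[L_i]_1$ is invertible, in particular
near zero fields.

For $i=1,2$ we also need a root of $L_i$ at $S=\infty$. Whenever it is
used, we assume that $\ell$ is prime to $p=p_i$ and that $[a]_m$ has
positive body. Then $1+S+\dots+S^{p-1}$ is invertible on functions, and
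\[
\rho=\exp\big((1+S+\dots+S^{p-1})^{-1}\log[L_i]_p\big)\in\fb_R
\]
satisfies $(\rho S)^p=[L_i]_pS^p$. Write
$R_i=\rho S+\sum_{j\leq0}X_j(\rho S)^j$. The equation $R_i^p=L_i$ gives
successively $(1+\tau+\dots+\tau^{p-1})X_j$ in terms of known quantities,
where $\tau(X)=\rho X^+\rho^{-1}$. Modulo nilpotents $\tau$ is the shift, so
$R_i$ exists and is unique. We put
\[
H^{(i)}_k=\Tr_\infty R_i^k .
\]
If $p_i$ divides $k$, this is a local polynomial functional and no
assumption is needed.

The last ingredient replaces the projection on positive powers of $D$.
For a finite operator $X$ there is a unique $X^\flat\in X+\fb_R$ such that
\begin{itemize}
\item for $i=1$, its second row is divisible by $\Delta$ on the left;
\item for $i=2$, its first column is divisible by $\Delta$ on the right.
\end{itemize}
Write $L_i=JL$, with $J=\tilde K$ or $J=K^{-1}$. Then $J^{-1}X^\flat J$ is a
finite operator, and it is a polynomial if $X$ is.

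\begin{lemma}
Let $i=1,2$ and $\delta f=\Tr(X\delta L_i)$. Suppose that either
\begin{itemize}
\item[(a)] $X$ is a series at $S=0$ with $[L_i,X]=0$, and
$\Lambda=-\big((XL_i)_{<0}\big)^\flat$; or
\item[(b)] $X$ is a series at $S=\infty$ with $[L_i,X]\in\fn_R$, and
$\Lambda=\big((XL_i)_{\geq0}\big)^\flat$.
\end{itemize}
Then the Hamiltonian flow of $f$ is $\partial_tL_i=[\Lambda,L_i]$, in both
expansions.
\end{lemma}

\begin{proof}
The gradient is $Y=XJ$, so $YL=XL_i$ and $LY=J^{-1}L_iXJ$. Put
$\tilde\Lambda=J^{-1}\Lambda J$, a finite operator which is the same in
both expansions. We must show that $\tilde\Lambda L-L\Lambda=P(Y)$.

In case (a), $\Lambda\in\fn_R$, so $\tilde\Lambda\in\fn_L$ by (\ref{conj}).
At $S=0$ both $J$ and $J^{-1}$ are power series. Hence
$\tilde\Lambda+LY=J^{-1}(\Lambda+XL_i)J$ has no negative powers. It follows
that $\tilde\Lambda L-L\Lambda$ has the form (\ref{P2}). It equals
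$J^{-1}[\Lambda+XL_i,L_i]$, whose constant term vanishes because $[L_i]_0$
is a constant scalar.

In case (b), $\Lambda$ and $\tilde\Lambda$ are polynomials. We have
$\Lambda-YL\in\fn_R$, and
$\tilde\Lambda-LY=J^{-1}(\Lambda-L_iX)J\in\fn_L$. So
$\tilde\Lambda L-L\Lambda=J^{-1}[\Lambda,L_i]$ has the form (\ref{P1}), and
its constant term vanishes for the same reason.
\end{proof}

\begin{theorem}\label{t2}
For each $i=1,2,3$, the functionals $I^{(i)}_k$ are in involution with
respect to $P$ and generate local Lax flows of $L_i$. For $i=1,2$ the
$H^{(i)}_k$ commute with them and with each other. The second family is
bi-Hamiltonian:
\begin{equation}\label{len}
\frac{(P-cQ)\,\delta I^{(2)}_{k+1}}{k+1}=\frac{Q\,\delta I^{(2)}_k}{k},
\qquad
\frac{P\,\delta H^{(2)}_k}{k}=\frac{Q\,\delta H^{(2)}_{k+m}}{k+m}.
\end{equation}
\end{theorem}

\begin{proof}
For $i=1,2$ apply the Lemma with $X=-k(L_i-c_i)^{-k-1}$, or with
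$X=(k/p_i)R_i^{k-p_i}$. A Lax flow preserves all the traces, which gives
the involution.

The Lemma holds on every $\mathcal W_{c+\lambda}$. So the flow of the same
functional with respect to $P+\lambda Q$ is obtained by replacing $XL_2$
with $X(L_2+\lambda)$. In the two cases this operator is
\[
-k(L_2-c)^{-k}-k(c+\lambda)(L_2-c)^{-k-1},\qquad
\tfrac km\big(R_2^k+\lambda R_2^{k-m}\big).
\]
Comparing powers of $\lambda$ gives (\ref{len}).

For $i=3$ expand at $S=0$ and factorize
\[
L=U\diag(A,a)V,\qquad U=\mat{1}{\psi a^{-1}}{0}{1},\quad
V=\mat{1}{0}{a^{-1}\phi}{1}.
\]
Call a variation $\delta L=\tilde\Lambda L-L\Lambda$ \emph{triangular} if
\[
\tilde\Lambda=\mat{S\mu S^{-1}}{*}{0}{\mu},\qquad
\Lambda=\mat{\mu'}{0}{*}{\mu'} .
\]
Then $\delta a=\mu a-a\mu'$ and $\delta A=S\mu S^{-1}A-A\mu'$, so
$\delta L_3=[\mu',L_3]$.

Put $\Phi=kL_3^k$. We have
$\delta I^{(3)}_k=\tr\Phi(A^{-1}\delta A-a^{-1}\delta a)$, so a gradient is
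\[
Y=V^{-1}\diag(\Phi A^{-1},\Phi a^{-1})U^{-1}.
\]
The operator $YL$ is lower triangular with diagonal $(\Phi,\Phi)$. The
operator $LY$ is upper triangular with diagonal
$(S\tilde\Phi S^{-1},\tilde\Phi)$, where $\tilde\Phi=a\Phi a^{-1}$. The
matrices $h_R$ and $h_L$ have the same shapes. So (\ref{P2}) is a
triangular variation, and it preserves every $I^{(3)}_j$.
\end{proof}

\section{Supersymmetry and Continuum Limit}

\subsection{The Supercharges}
One supercharge is common to the three families:
\[
G=\sum_x\frac{[\phi]_m}{[a]_m}.
\]
The other depends on the family:
\[
\bar G_i=\sum_x\big([R_i]_0\big)_{12}\quad(i=1,2),\qquad
\bar G_3=\tr_0(S^{-1}\psi a^{-1})=\frac1c\sum_x[\psi]_1 .
\]
Put $\mathcal E_1=H^{(1)}_1$, $\mathcal E_2=H^{(2)}_1$ and
$\mathcal E_3=I^{(3)}_1-\ell/\ep$.

\begin{theorem}\label{t3}
For $i=1,2,3$, the charges $G$ and $\bar G_i$ commute with all
Hamiltonians of the $i$-th family. For odd constants $\eta,\eta'$ they
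satisfy the $N=2$ relations
\[
\{\eta'G,\eta G\}=0,\qquad \{\eta'\bar G_i,\eta\bar G_i\}=0,\qquad
\{\eta'\bar G_i,\eta G\}=\eta\eta'\mathcal E_i .
\]
\end{theorem}

\begin{proof}
\emph{The charge $G$.} The leading coefficient of $L_2$ at $S=\infty$ is
$[a]_m+[\phi]_mE_{21}$. So $\delta(\eta G)=\Tr_\infty(X\delta L_2)$ with
$X=\eta E_{12}L_2^{-1}$. Moreover
$[L_2,X]=L_2\eta E_{12}L_2^{-1}-\eta E_{12}\in\fn_R$. By the Lemma the flow
is $\delta L_2=[\eta E_{12},L_2]$. Since $L_1=\Delta L_2$, the same equation
holds for $L_1$. In components,
\begin{equation}\label{Q}
\delta u=\eta\beta,\qquad \delta\gamma=-\eta w,\qquad
\delta\beta=\delta w=0 .
\end{equation}
This gives $\delta G=0$. It also gives $\delta a=a\,\eta a^{-1}\phi$ and
$\delta A=A\,\eta a^{-1}\phi$, so $\delta L_3=[L_3,\eta a^{-1}\phi]$. Hence
$G$ commutes with all three families.

For $i=1,2$, the equation $\delta R_i=[\eta E_{12},R_i]$ gives
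$\delta\bar G_i=-\eta\Tr R_i$. For $i=3$ we have $d=\Delta a+Sw$ and
$\psi,\phi=O(S)$. Therefore $I^{(3)}_1=\ell/\ep+c^{-1}\sum_x[Sw]_1$, and
(\ref{Q}) gives $\delta\bar G_3=-\eta\mathcal E_3$. This proves the third
relation.

\emph{The charges $\bar G_1,\bar G_2$.} Write $R=R_i$, $p=p_i$ and
$\omega=\eta E_{21}$, so that $\Tr\omega R=-\eta\bar G_i$. The constant
$\omega\in\fb_R$ commutes with $\rho S$, and $[[R]_0,\omega]\in\fb_R$. Hence
$[R,\omega]\in\fn_R$, and
\begin{equation}\label{om}
R^j\omega R^{-j}-\omega\in\fn_RR^{-1}\qquad(j\geq0).
\end{equation}
Take $X=\omega R^{1-p}/p$. Since $\delta R\in R\fn_R$ and $\fn_R$ is
isotropic,
\[
\Tr(X\delta L_i)=\frac1p\sum_{j=0}^{p-1}\Tr(R^j\omega R^{-j}\delta R)
=\Tr(\omega\,\delta R).
\]
Also $[L_i,X]\in\fn_R$, by (\ref{om}) with $j=p$. By the Lemma the flow is
a Lax flow, so $\bar G_i$ commutes with its family.

The generator $\Lambda$ of this flow lies in $\omega R/p+\fn_R$. With
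$\omega'=\eta'E_{21}$, isotropy and $\omega'\omega=0$ give
\[
\delta\Tr\omega'R=\Tr\big([R,\omega']\Lambda\big)
=-\tfrac1p\Tr(\omega'R\,\omega R).
\]
The right side is a multiple of $\tr(R_{12})^2$. This vanishes because
the scalar operator $R_{12}$ is odd.

\emph{The charge $\bar G_3$.} Now put $\omega=\eta S^{-1}E_{21}$. Then
$Y=\omega/c$ is a gradient of $-\eta\bar G_3$, and (\ref{P2}) reads
\[
\delta L=-\omega L+h_LL-L(h_R+\omega/\ep).
\]
The last two terms form a triangular variation. With $g=\psi a^{-1}$, the
first term contributes $-\eta S^{-1}ga$ to $\delta a$ and $g\eta S^{-1}A$ to
$\delta A$. Its contribution to $\delta L_3$ is
\[
a^{-1}S^{-1}(\eta g+g\eta)S^{-1}A=0 .
\]
So $\bar G_3$ commutes with its family. Finally, if $y,\sigma$ are the
entries of $h_L$, the total variation of $g$ is
\[
\delta g=g\eta S^{-1}g+y^+g-gy+\sigma .
\]
Therefore $\delta\bar G_3=\tr S^{-1}\delta g=-\eta\tr(S^{-1}g)^2=0$.
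\end{proof}

Let $r$ be the diagonal entry of $\rho$. Comparing the coefficients of
$S^{p-1}$ in $R_i^p=L_i$ gives the explicit form
\begin{equation}\label{Gbar}
\bar G_i=\frac1p\sum_x\frac{\big([L_i]_{p-1}\big)_{12}(x)}
{r(x)r(x+\ep)\cdots r(x+(p-2)\ep)},\qquad i=1,2 .
\end{equation}
The denominator is $1$ when $p=1$. For $p>1$ it is the only source of
nonlocality in this supercharge.

\subsection{The Limit}
We substitute $S=e^{\ep\partial}$, regard the fields in (\ref{lat}) as
smooth functions, and replace $\ep\sum_x$ by $\int dx$. Limits refer to the
resulting formal series in $\ep$, whose coefficients are differential
polynomials or their integrals.

\begin{theorem}\label{t4}
As $\ep\to0$:
\begin{itemize}
\item[(i)] $P$ tends to the $N=2$ super $W_n$ tensor $\hat P$, and
$P+\lambda Q$ tends to $\hat P$ evaluated at $L+\lambda D$.
\item[(ii)] For every $i$ and $k$, a linear combination of
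$1,I^{(i)}_1,\dots,I^{(i)}_k$ with field-independent coefficients tends to
$\mathcal H^{(i)}_k$. For $i=1,2$, so does $H^{(i)}_k$.
\item[(iii)] $G$ tends to $\int\beta_{m-1}dx$, and each $\bar G_i$ tends to
a nonzero multiple of $\int\gamma_{m-1}dx$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The rule $\Delta f=f^+\Delta+(\Delta f)$ is regular in $\ep$, and the
projections in (\ref{P1}) are the same for powers of $\Delta$ as for powers
of $S$. Also $\Tr XS=\ep\sum_x\str\res X$, where $\res$ is the coefficient
of $\Delta^{-1}$. So the gradient of a functional regular in $\ep$ can be
taken as $Y=\sum_{j=0}^m\Delta^{-j-1}Y_j$ with regular $Y_j$, and it tends to
the continuous gradient.

The operator $\Theta=(LY)_{\geq0}L-L(YL)_{\geq0}$ is a polynomial in
$\Delta$ with regular coefficients. By (\ref{P2}) its entries have order at
most $m$, and $\Theta_{22}$ has order at most $m-1$. The matrix $[\Theta]_0$
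is its value at $\Delta=-1/\ep$. Hence $C=[\Theta]_0/c$ is regular, and
$C_{22}=O(\ep)$. The condition $[P(Y)]_0=0$ reads
\[
y^+-y'=\ep C_{11},\qquad y-y'=-C_{22},\qquad
\sigma=-C_{12},\qquad\sigma'=C_{21}.
\]
So $\sigma,\sigma'$ and $\Delta y$ are regular. Since $y$ is local and has
no constant term, $y$ and $y'$ are regular too.

The limit of $P(Y)$ thus has the form (\ref{gd}), with $h_L,h_R$ even
superfields. Write $P(Y)=SX$, where $X$ has the form of the last matrix in
(\ref{lat}). The coefficients of $X$ are regular, being found recursively
from those of $P(Y)$ by $S=1+\ep\Delta$. So the limit is tangent to the
space (\ref{cont}), and by uniqueness it is $\hat P(Y)$. The same proof
applies with $c+\lambda$ in place of $c$.

(ii) Give $\partial,u_j,w_j$ the weights $1,m-j,m+1-j$, and give
$\beta_j,\gamma_j$ the weight $m-j+\frac12$. Rescaling $x$ and the fields
according to these weights reduces to $\ep=1$. The limit then selects the
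terms of lowest weight.

Write $z=\Delta=S-1$. Consider series in the weight whose terms are
matrices of differential polynomials with coefficients rational in $z$.
Multiply them by the rule
\[
\varphi(z)\circ f=\sum_{j\geq0}\frac{\partial^jf}{j!}
\Big((1+z)\frac{d}{dz}\Big)^j\varphi(z).
\]
Expansion at $z=-1$ or at $z=\infty$ is a homomorphism to series at $S=0$
or $S=\infty$. Put
\[
t_\zeta(X)=\int dx\,\str\operatorname*{Res}_{z=\zeta}\frac{X\,dz}{1+z}.
\]
Then $t_{-1}=\Tr_0$ and $t_\infty=-\Tr_\infty$. For expansions at $z=0$ we
use the total weight, in which $z,E_{12},E_{21}$ have the weights
$1,\frac12,-\frac12$. To lowest total weight, the product and the Lax
operators are those of the continuous theory.

Let $i=1,2$ and $p=p_i$. Here $L_i$ is $z^p$ plus terms of positive weight,
which are Laurent polynomials of degree at most $p$ in $z$. Solve $R^p=L_i$
weight by weight, dividing by $pz^{p-1}$. The result $R=z+\cdots$ consists
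of Laurent polynomials of degree at most one. Evaluation at $z=-1$ is a
homomorphism, so $R(-1)=-1$ and $t_{-1}(R^k)=0$. The residue theorem gives
\[
H^{(i)}_k=t_0(R^k)=\mathcal H^{(i)}_k+(\text{terms of weight }>k+1),
\]
and $\mathcal H^{(i)}_k$ has weight $k+1$.

Expand $(R^p-(-1)^p)^{-k}$ in powers of $1+R=O(S)$. The pole has order
exactly $k$, and the nonnegative powers have zero trace. So
$I^{(i)}_1,\dots,I^{(i)}_k$ span the same space as the functionals
$t_{-1}(1+R)^{-j}$, $1\leq j\leq k$. The terms of $(1+R)^{-j}$ have poles
only at $z=0,-1$ and vanish at infinity. At $z=0$ the binomial series
converges, because $R$ has total weight at least one. Hence
\[
t_{-1}(1+R)^{-j}=-t_0(1+R)^{-j}=-\sum_{l\geq1}\binom{-j}{l}H^{(i)}_l .
\]
Now $\binom{-j}{l}$ is a polynomial in $j$ of degree $l$ which vanishes at
$j=0$. So the matrix of these numbers, for $1\leq j,l\leq k$, is
invertible. A suitable combination therefore equals $H^{(i)}_k$ plus terms
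of higher weight.

For $i=3$, the terms of $L_3$ have poles only at $z=0,-1$, and
$L_3(\infty)=1$. So, with the scalar trace, $I^{(3)}_k$ equals
$-t_0(L_3^k)$ up to a constant. The lowest term of $t_0(L_3^k)$ is
$\mathcal H^{(3)}_k$.

(iii) This is read off from the definitions and (\ref{Gbar}), using
$[a]_m=\ep^{-m}(1+\ep u^+_{m-1})$ and $\ep r\to1$.
\end{proof}

Since the tensor and the Hamiltonians converge, so do the flows. To
identify the limiting flows of the second family, put
$\Phi=(D^{-1}L)^{k/m}$ and $\Lambda=\Phi_{\geq1}$, now in powers of $D$.
The gradient of $\frac mk\mathcal H^{(2)}_k$ is $Y=\Phi L^{-1}$. The operators
$\Lambda$ and $D\Lambda D^{-1}$ are differential, and they differ from $YL$
and $LY$ by operators of order at most zero. Moreover $D[\Lambda,D^{-1}L]$
has order at most $2m-1$. By the uniqueness in (\ref{gd}) it equals
$\hat P(Y)$. The limiting flows are thus
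\begin{equation}\label{liu}
\partial_t(D^{-1}L)=\big[\big((D^{-1}L)^{k/m}\big)_{\geq1},D^{-1}L\big],
\end{equation}
and \emph{the conjecture of \cite{liu} is the case $\ep=0$ of the second
family}.

{\em Remarks}:
\begin{itemize}
\item The formulae for $P$, $Q$, $I^{(i)}_k$, $G$ and $\bar G_3$ have finite
range and do not depend on $\ell$. The identities among them therefore
hold on the infinite lattice as well.
\item The limit is formal. We make no claim about the convergence of
solutions.
\item The exceptional $N=2$, $a=1$ KdV equation \cite{lm} lies outside the
three families \cite{bks} and is not covered.
\end{itemize}

\section{Examples}
We take $\ep=1$ and use the coefficients of the powers of $S$ as fields.

\subsection{KdV Case}
For $n=2$,
\[
L=\mat{v^+S^2-qS+1}{\chi S}{\xi S}{vS-1},
\]
with $v,q$ even and $\xi,\chi$ odd. Write
$\delta f=\sum_x(\delta v\,f_v+\delta q\,f_q+\delta\xi\,f_\xi+\delta\chi\,f_\chi)$.
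A gradient is $Y=S^{-1}\smat{-f_q}{-f_\xi}{f_\chi}{-f_v}$. Formulae (\ref{P2})
and (\ref{h}) give $v_t=P_{vv}f_v+\dots+P_{v\chi}f_\chi$, and so on, with the
entries in Table 1. This is a lattice $N=2$ super Virasoro algebra.

\bigskip
\noindent{\sc Table 1:} The lattice tensor $P$ for $n=2$.

\noindent\rule{\textwidth}{0.2mm}
{\small
\begin{align*}
P_{vv}&=v(S-S^{-1})v, & P_{vq}&=v(1-S^{-1})q,\\
P_{v\xi}&=v(S+1-S^{-1})\xi, & P_{v\chi}&=-vS^{-1}\chi,\\
P_{qv}&=q(S-1)v, & P_{qq}&=Sv-vS^{-1}+\xi S^{-1}\chi+\chi S\xi,\\
P_{q\xi}&=q(S-1)\xi+\xi S^{-1}v, & P_{q\chi}&=-\chi Sv,\\
P_{\xi v}&=\xi(S-1-S^{-1})v, & P_{\xi q}&=\xi(1-S^{-1})q-vS\xi,\\
P_{\xi\xi}&=\xi(S-S^{-1})\xi, & P_{\xi\chi}&=vSv-vq+vS^{-1}-\xi S^{-1}\chi,\\
P_{\chi v}&=\chi Sv, & P_{\chi q}&=vS^{-1}\chi,\\
P_{\chi\xi}&=vS^{-1}v-vq+Sv+\chi S\xi, & P_{\chi\chi}&=0.
\end{align*}}
\noindent\rule{\textwidth}{0.2mm}
\bigskip

The nonzero entries of the first tensor are
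\begin{gather*}
Q_{vq}=-v(1-S^{-1}),\quad Q_{\xi q}=-\xi(1-S^{-1}),\quad
Q_{\xi\chi}=v(1-S^{-1}),\\
Q_{qv}=Q_{\chi\xi}=(1-S)v,\quad Q_{q\xi}=(1-S)\xi,\quad
Q_{qq}=vS^{-1}-Sv .
\end{gather*}
For the second family $R_2=L_2$, so everything is local. With $s=1+v-q$,
\begin{gather*}
G=\sum_x\frac{\xi}{v},\qquad \bar G_2=\sum_x\chi,\qquad H^{(2)}_1=\sum_xs,\\
H^{(2)}_2=\sum_x\big(2(v^+-1)s+s^2+2\chi\xi^+\big).
\end{gather*}
The two supersymmetries close on the flow of $H^{(2)}_1$:
\begin{align*}
v_t&=v(v^+-v^--q+q^-),&
\xi_t&=\xi(v^+-v-v^--q+q^-)+v\xi^+,\\
q_t&=(q-1)(v^+-v)+\chi^-\xi-\chi\xi^+,&
\chi_t&=\chi v^+-v\chi^- .
\end{align*}
For $\xi=\chi=0$ this is the relativistic Toda lattice in the variables
$v^+$ and $1-q$. The limit of $H^{(2)}_2$ is
$2\int(u_0w_0+\gamma_0\beta_0)dx$. So its flow discretizes the
supersymmetric two-boson system \cite{bd}, which Liu \cite{liu} identified
with a flow of the $N=2$, $a=4$ KdV hierarchy.

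\subsection{Boussinesq Case}
For $n=3$ the second Lax operator can be written as
\[
L_2=M_2S^2+M_1S+1+S\Delta^{-1}C,
\]
\[
M_2=\mat{v}{0}{\xi}{v},\qquad M_1=\mat{s}{\chi}{\zeta}{u},\qquad
C=\mat{q}{\kappa}{0}{0}.
\]
Let $B\in\fb_R$ have the same first column as $M_2+M_1+C$. By the Lemma,
the Hamiltonian $H^{(2)}_2=\Tr_\infty L_2=\sum_xq$ generates the Lax flow
with $\Lambda=M_2S^2+M_1S+C-B$. Explicitly,
\begin{align*}
(M_2)_t&=M_2B^{++}-BM_2,\\
(M_1)_t&=M_1B^+-BM_1+M_2C^+-(CM_2)^-,\\
C_t&=C(B-C)-(CM_1)^--(CM_2)^{--}.
\end{align*}
This system is local and polynomial, and by (\ref{len}) it is
bi-Hamiltonian. On a lattice of odd period, with $v$ of positive body, it
has the $N=2$ supersymmetry of Theorem \ref{t3}. Its limit is (\ref{liu})
with $k=m=2$, the $N=2$ supersymmetric Boussinesq system of \cite{liu}.

\end{document}
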